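\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\m}{\operatorname{mod}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\supp}{\operatorname{supp}}

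\begin{document}

\title{Vertical limits of arbitrary domains and quadratic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the first order asymptotics of the modulus under vertical compression
for every holomorphic quadratic differential on the unit disk, integrable or
not. Using this, we show that every point of Thurston's boundary of the
universal Teichm\"uller space is the weak* limit of a generalized
Teichm\"uller ray, we characterize the points that can be reached at the
maximal rate, and we realize every metrizable continuum as a limit set.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subsetneq\mathbb{C}$ be a simply connected domain, and compress it by
the map $T_\eps(x,y)=(x,\eps y)$, $0<\eps\le1$. The conformal modulus of a
family of curves in $D$ then grows by a factor of at most $1/\eps$. Hakobyan
and \v Sari\'c found the coefficient of $1/\eps$ for quadrilaterals, first in
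graph domains of locally finite area \cite{HS1} and then in all domains of
finite area \cite{HS2}. We show that no hypothesis on $D$ is needed
(cf.~\S\ref{sec:limit}).

\begin{theorem}\label{thm:domain}
Let $D\subsetneq\mathbb{C}$ be any simply connected domain, and let $\G$ be
the family of curves in $D$ joining two disjoint closed arcs of prime ends.
If $\G_v$ is the subfamily of vertical segments, then
$$
\lim_{\eps\to0}\eps\cdot\m(T_\eps\G)=\m(\G_v).
$$
\end{theorem}

This is a special case of a statement about the universal Teichm\"uller space
$T(\D)$ of the unit disk $\D$. Let $\cH$ be the space of all holomorphic
quadratic differentials $\ph\not\equiv0$ on $\D$, with the topology of locally
uniform convergence. For $\ph\in\cH$, compression in the natural parameters of
$\ph$ defines a normalized quasiconformal self-map of $\D$, again denoted by
$T_\eps$. Its boundary values $h^\ph_\eps$ form a path in $T(\D)$. When this
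path is a geodesic it is called a \emph{generalized Teichm\"uller ray}.

Thurston's boundary of $T(\D)$ is the space $PML_{bdd}(\D)$ of projective
bounded measured laminations (cf.~\cite{BS}). Write $\cL^\ph_\eps$ for the
pull-back of the Liouville measure $\cL$ by $h^\ph_\eps$. We say that the path
\emph{converges} to $[\lambda]$, where $\lambda\neq0$, if
$c(\eps)\cL^\ph_\eps\to\lambda$ in the weak* topology as $\eps\to0$ for some
$c(\eps)>0$. Its \emph{limit set} consists of the classes obtained in this way
along sequences $\eps_j\to0$.

On a closed surface, Teichm\"uller rays with uniquely ergodic vertical
foliations converge (Masur \cite{Ma}), while some other rays diverge (Lenzhen
\cite{Le}). In $T(\D)$, the ray of every integrable differential converges
\cite{HS2}, and Miyachi and \v Sari\'c \cite{MS} extended this to the
Teichm\"uller disks of such differentials. The non-integrable case has been
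studied for special planar domains. The strip and certain domains with
chimneys give convergent rays \cite{HS3}. Dong and Hakobyan \cite{DH} used
accumulating chimneys to obtain limit sets homeomorphic to cubes of any finite
dimension.

Following \cite{HS2}, replace each vertical trajectory of finite length $l$ by
the geodesic with the same endpoints, and let $\mu_\ph$ be the image of the
measure $dx/l$, where $dx$ is the transverse measure of $\ph$. We check in
\S\ref{sec:vertical} that this defines a bounded measured lamination, possibly
zero, for every $\ph\in\cH$.

\begin{theorem}\label{thm:main}
Let $\ph\in\cH$ be arbitrary. Let $E,F\subset\Sone$ be disjoint closed arcs,
let $\G$ be the family of curves joining them in $\D$, and let $\G_v$ be the
subfamily of vertical trajectories. Then
$$
\lim_{\eps\to0}\eps\cdot\m(T_\eps\G)=\m(\G_v)=\mu_\ph(E\times F),
$$
and $\eps\cL^\ph_\eps\to\pi\mu_\ph$ in the weak* topology. In particular, the
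path converges to $[\mu_\ph]$ whenever the vertical trajectories of finite
length cover a set of positive area.
\end{theorem}

Since integrability is not required, the theorem also applies to the lift of
any non-zero holomorphic quadratic differential on any hyperbolic Riemann
surface.

We next determine which projective classes arise in Theorem \ref{thm:main}.
For a continuous function $\rho\ge0$ on $\cD$ and a geodesic $g$, let
$\ell_\rho(g)$ be the distance in $\cD$ between the endpoints of $g$ for the
metric $\rho|dz|$. For a measure $\lambda$ on the space of geodesics put
$$
\Lambda(\lambda)=\sup\Big\{\int\ell_\rho^2\,d\lambda\ :\
\iint_\D\rho^2\le1\Big\}.
$$
Let $K(h)$ be the least dilatation of a quasiconformal extension of
$h\in T(\D)$. The mass that $h^*\cL$ gives to a fixed compact set is
$O(K(h))$, so condition (c) below says that $[\lambda]$ can be approached at
the maximal rate.

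\begin{theorem}\label{thm:range}
For a measured lamination $\lambda\ne0$ the following are equivalent:
\begin{itemize}
\item[(a)] $\Lambda(\lambda)<\infty$;
\item[(b)] $[\lambda]=[\mu_\ph]$ for some $\ph\in\cH$ whose path is a geodesic;
\item[(c)] there are $h_n\in T(\D)$ with $K(h_n)\to\infty$ such that
$h_n^*\cL/K(h_n)$ converges weak* to a positive multiple of $\lambda$.
\end{itemize}
Moreover, $\Lambda(\mu_\ph)\le1$ for all $\ph\in\cH$, and if
$\Lambda(\lambda)<1$ then one can arrange $\mu_\ph=\lambda$ in {\rm(b)}.
\end{theorem}

The remaining points, such as the laminations with atoms, are reached at
slower rates (cf.~\S\ref{sec:sets}).

\begin{theorem}\label{thm:onto}
Every point of $PML_{bdd}(\D)$ is the limit of a generalized Teichm\"uller
ray. More generally, let $\cC\neq\emptyset$ be a weak* compact connected set
of non-zero measured laminations whose supports lie in a common geodesic
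lamination. Then for a dense set of $\ph\in\cH$ the path of $\ph$ is a
geodesic with limit set $\{[\lambda]:\lambda\in\cC\}$.
\end{theorem}

\begin{corollary}\label{cor:sets}
Every metrizable continuum is homeomorphic to the limit set of a generalized
Teichm\"uller ray. For a residual set of $\ph\in\cH$, the path of $\ph$ is a
geodesic whose limit set contains all of $PML_{bdd}(\D)$.
\end{corollary}

This answers the two questions in the introduction of \cite{DH}: a limit set
can contain laminations with different supports, and it can have a non-trivial
fundamental group. It also shows that the hypothesis in the last sentence of
Theorem \ref{thm:main} cannot be omitted.

The arguments in \cite{HS1,HS2,MS} use finite area to discard the curves that
are far from vertical. Our proof of Theorem \ref{thm:main} uses an orthogonal
projection in a Hilbert space instead. It also shows that $\mu_\ph$ is upper
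semicontinuous in $\ph$, which is the starting point for the other results.

All limits of currents in this paper are weak* limits. Uniform weak*
convergence can fail even for integrable differentials \cite{HS2}. We do not
decide which laminations with $\Lambda(\lambda)=1$ are exactly of the form
$\mu_\ph$, a question that does not affect projective classes. Nor do we
describe all limit sets that contain two crossing laminations.

\section{Thurston's boundary and the Liouville measure}

Let $G$ be the space of unoriented geodesics of $\D$. A \emph{box}
$Q=E\times F$ is the set of geodesics joining two disjoint non-degenerate
closed arcs $E,F\subset\Sone$, called the \emph{arcs} of $Q$. We write $\G_Q$
for the family of curves joining them in $\D$. A box is \emph{dyadic of
generation $n$} if each of its arcs joins consecutive $2^n$-th roots of unity.

A \emph{current} is a positive Radon measure on $G$. It is a \emph{measured
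lamination} if no two geodesics of its support cross. We call it
\emph{diffuse} if the geodesics ending at any given point have measure zero.
An inequality between diffuse currents can be checked on dyadic boxes.
Currents $\alpha_n$ converge weak* to $\alpha$ if and only if
$\alpha_n(Q)\to\alpha(Q)$ for all boxes with $\alpha(\partial Q)=0$. We
metrize this separable topology by
$$
\dist(\alpha,\beta)=\sum_j2^{-j}\min\Big\{1,\Big|\int p_j\,d\alpha-\int
p_j\,d\beta\Big|\Big\}
$$
for a suitable sequence $p_j\in C_c(G)$.

The Liouville measure is $\cL=|da||db|/|a-b|^2$. A current is \emph{bounded}
if it is bounded on the boxes with $\cL(Q)=\log2$. The quantities $\cL(Q)$ and
$\m(\G_Q)$ are increasing functions of each other, so \cite[Lemma 3.3]{HS1}
gives an absolute constant $C_0$ with
\begin{equation}\label{eq:liouville}
|\cL(Q)-\pi\m(\G_Q)|\le C_0\qquad\text{for all boxes }Q.
\end{equation}

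The space $T(\D)$ consists of the quasisymmetric maps of $\Sone$ fixing three
given points, with the distance $\log K(h_1\circ h_2^{-1})$. The map $T_\eps$
has Beltrami coefficient $\frac{1-\eps}{1+\eps}\,\overline\ph/|\ph|$. For
$\eps'\le\eps$ the map $T_{\eps'}\circ T_\eps^{-1}$ is
$(\eps/\eps')$-quasiconformal. Hence $\eps\m(T_\eps\G_Q)$ is non-decreasing in
$\eps$, and by \eqref{eq:liouville}
\begin{equation}\label{eq:monotone}
\eps'\cL^\ph_{\eps'}(Q)\le\eps\cL^\ph_\eps(Q)+2C_0\eps,\qquad\eps'\le\eps.
\end{equation}

\begin{lemma}\label{lem:geodesic}
For fixed $\eps$ the map $\ph\mapsto\cL^\ph_\eps$ is continuous on $\cH$.
There are open sets $\cE_k\subset\cH$, each containing all integrable
differentials, such that the path of every $\ph\in\bigcap_k\cE_k$ is a
geodesic.
\end{lemma}

\begin{proof}
If $\ph_n\to\ph$ in $\cH$, the Beltrami coefficients converge almost
everywhere, so $h^{\ph_n}_\eps\to h^\ph_\eps$ uniformly (cf.~\cite{LV}). This
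gives the first claim. By the compactness of normalized quasiconformal maps it
also shows that $K(h^\ph_\eps)$ is lower semicontinuous in $\ph$. Thus
$$
\cE_k=\{\ph:K(h^\ph_{1/j})>j-1/k\ \text{ for }j=1,\dots,k\}
$$
is open. It contains the integrable differentials because their Teichm\"uller
maps are extremal (cf.~\cite{GL}). Finally, if $K(h^\ph_{1/j})=j$ for all $j$,
the triangle inequality shows that the path is a geodesic.
\end{proof}

\section{Modulus of families of vertical trajectories}\label{sec:vertical}

Fix $\ph\in\cH$. We write $x+iy$ for a natural parameter,
$\rho_\ph=|\ph|^{1/2}$ and $\|\ph\|=\iint_\D|\ph|$. A \emph{trajectory} is a
maximal vertical arc avoiding the zeros of $\ph$, and $l(\g)\in(0,\infty]$ is
its $\ph$-length. We use two standard facts (cf.~\cite{St1}), the first of
which follows from the Gauss--Bonnet formula since $\D$ is simply connected.
\begin{itemize}
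\item[(T1)] A trajectory is not closed, and it meets a smooth arc transverse
to the vertical direction at most once.
\item[(T2)] The trajectories meeting a locally rectifiable curve $\alpha$ have
transverse measure at most $\int_\alpha|dx|$.
\end{itemize}
Countably many horizontal arcs meet all trajectories. Delete from each arc the
points whose trajectories meet an earlier arc. What remains is a Borel set
meeting every trajectory exactly once, and its length measure is the
transverse measure $dx$. Fubini's theorem gives, for $f\ge0$,
\begin{equation}\label{eq:fubini}
\iint_\D f\,|\ph|=\int\Big(\int_\g f\,|dy|\Big)dx(\g).
\end{equation}
By the Cauchy--Schwarz inequality on each trajectory,
\begin{equation}\label{eq:CS}
\int_{\{l<\infty\}}\Big(\int_\g\rho\,|dz|\Big)^2\frac{dx(\g)}{l(\g)}
\le\iint_\D\rho^2.
\end{equation}
The next lemma is the computation of \cite[Lemma 4.1]{HS1}.

\begin{lemma}\label{lem:vertical}
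Every measurable family $A$ of trajectories has $\m(A)=\int_Adx/l$.
\end{lemma}

\begin{proof}
The lower bound is \eqref{eq:CS}. For the trajectories of finite length, the
metric $\rho_\ph/l$ on their union gives the upper bound. The trajectories of
infinite length through a compact horizontal arc $\beta$ contain segments of
any length $M$ that start on $\beta$. The metric $\rho_\ph/M$ on these
segments has area $O(1/M)$, so these trajectories have modulus zero.
\end{proof}

Let $Z$ be the set of points of $\Sone$ at which two different ends of
trajectories land. A \emph{leaf} is a trajectory of finite $\ph$-length and
finite Euclidean length with both endpoints in $\Sone\setminus Z$.

\begin{lemma}\label{lem:leaves}
Almost every trajectory of finite $\ph$-length is a leaf.
\end{lemma}

\begin{proof}
By \eqref{eq:CS} with $\rho=1$, almost every such trajectory is rectifiable.
Each of its endpoints is a zero of $\ph$ or lies on $\Sone$, and only
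countably many trajectories end at zeros. Choose two disjoint tails on every
trajectory. At a point of $Z$, two tails and a radial segment outside $\D$
form a triod, and these triods are pairwise disjoint. A family of disjoint
triods in the plane is countable (Moore's theorem, cf.~\cite{Po}), so $Z$ is
countable. The curves ending on $Z$ therefore have modulus zero, and Lemma
\ref{lem:vertical} applies.
\end{proof}

A leaf has two distinct endpoints, and different leaves share no endpoint. So
we may identify a leaf $\g_g$ with the geodesic $g$ joining its endpoints, and
write $l_\ph(g)$ for its length. Let $\nu_\ph$ and $\mu_\ph$ be the images in
$G$ of the measures $dx$ and $dx/l$ on the set of leaves. Then
$\nu_\ph=l_\ph\mu_\ph$, and
\begin{equation}\label{eq:mu}
\mu_\ph(Q)=\m\big((\G_Q)_v\big)\le\m(\G_Q).
\end{equation}
Since leaves are disjoint, $\mu_\ph$ is a bounded measured lamination. It is
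diffuse by Lemma \ref{lem:vertical}. Inequality \eqref{eq:CS} says that
\begin{equation}\label{eq:R}
R_\ph\rho(g)=\int_{\g_g}\rho\,|dz|\quad\text{defines a linear contraction }
R_\ph:L^2(\D)\to L^2(\mu_\ph).
\end{equation}
In particular $\Lambda(\mu_\ph)\le1$. If $\ph$ is integrable, then by
\eqref{eq:fubini} almost every trajectory is a leaf and
$\|\ph\|=\int l_\ph^2\,d\mu_\ph$. In this case $\nu_\ph$ is also a diffuse
current.

\section{The limits of the moduli for arbitrary differentials}
\label{sec:limit}

Fix $\ph\in\cH$ and a box $Q=E\times F$. Let $\cU$ be the set of real
$u\in C^\infty(\cD)$ with $u=0$ on $E$ and $u=1$ on $F$. The vertical part
$d_vu=u_y\,dy$ of $du$ is a well-defined form away from the zeros of $\ph$. We
write $\|\cdot\|_2$ for the $L^2$ norm of one-forms, which is conformally
invariant.

Let $\xi_Q$ be the form equal to $dy/l$ on the leaves in $Q$, oriented from
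$E$ to $F$, and to zero elsewhere. By \eqref{eq:fubini} we have
$\langle d_vu,\xi_Q\rangle=\mu_\ph(Q)=\|\xi_Q\|_2^2$ for $u\in\cU$. Hence
\begin{equation}\label{eq:pythagoras}
\|d_vu-\xi_Q\|_2^2=\|d_vu\|_2^2-\mu_\ph(Q).
\end{equation}

\begin{proposition}\label{prop:key}
We have $\mu_\ph(Q)=\inf_{u\in\cU}\|d_vu\|_2^2$. Equivalently, $\xi_Q$ lies in
the $L^2$ closure of $\{d_vu:u\in\cU\}$.
\end{proposition}

\begin{proof}
Let $\xi=f\,dy$ be the element of least norm in the closure of the affine
space $\{d_vu:u\in\cU\}$. By \eqref{eq:pythagoras} it is enough to prove
$\|\xi\|_2^2\le\mu_\ph(Q)$.

For every smooth $w$ vanishing on $E\cup F$ we have
$\langle\xi,dw\rangle=\langle\xi,d_vw\rangle=0$. Thus, after extension by zero
outside $\D$, the form $*\xi=-f\,dx$ is closed in
$\mathbb{C}\setminus(E\cup F)$ in the sense of distributions. Inside $\D$ this
says that $f_y=0$, so $f$ is constant along almost every trajectory. Since
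$\int f^2l\,dx=\|\xi\|_2^2<\infty$, the constant is zero on almost every
trajectory of infinite length.

We claim that it is also zero on almost every leaf with an endpoint outside
$E\cup F$. Let $\Delta$ be a small disk centered on $\Sone$ and disjoint from
$E\cup F$. On the simply connected domain $\D\cup\Delta$ write $*\xi=d\Psi$,
where $\Psi\in W^{1,2}_{loc}$ and $\Psi=0$ on $\Delta\setminus\cD$. Since
$\Psi_y=0$, the function $\Psi$ equals a constant $c(\g)$ almost everywhere on
almost every leaf $\g$.

Let $\chi\in C_c^\infty(\Delta)$. Then $\chi\Psi\in W_0^{1,2}(\D)$. Choose
$\Psi_n\in C_c^\infty(\D)$ converging to $\chi\Psi$ almost everywhere, with
$\sum|\nabla(\Psi_{n+1}-\Psi_n)|\in L^2(\D)$. By \eqref{eq:CS} this sum is
integrable along almost every leaf $\g$. On such a leaf $\Psi_n$ converges
uniformly to a continuous function that tends to zero at both ends. For almost
every $\g$ this function is $c(\g)\chi$. So $c(\g)=0$ if $\chi\ne0$ at an
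endpoint of $\g$.

Using countably many $\chi$, we see that $\Psi=0$ almost everywhere on the
union of the leaves ending in $\Delta$. The gradient of a Sobolev function
vanishes almost everywhere on a level set, so $\xi=0$ almost everywhere on
this union. Countably many disks $\Delta$ cover $\Sone\setminus(E\cup F)$, and
the claim follows.

Now take any $u\in\cU$. If both ends of a leaf lie in $E$, or both lie in $F$,
then $du$ has integral zero along it. Only the leaves in $Q$ remain, and
$$
\|\xi\|_2^2=\langle\xi,d_vu\rangle=\int f(\g)\Big(\int_\g du\Big)dx(\g)
\le\int_Q|f|\,d\nu_\ph\le\|\xi\|_2\,\mu_\ph(Q)^{1/2}.
$$
This is the required inequality.
\end{proof}

\begin{corollary}\label{cor:usc}
For every box $Q$, the function $\ph\mapsto\mu_\ph(Q)$ is upper semicontinuous
on $\cH$.
\end{corollary}

\begin{proof}
For fixed $u$, the quantity $\|d_vu\|_2^2$ is continuous in $\ph$ by dominated
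convergence.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:domain} and \ref{thm:main}]
The map $T_\eps$ sends the trajectories of $\ph$ to those of the terminal
differential. It preserves $dx$ and multiplies their lengths by $\eps$. So
Lemma \ref{lem:vertical} gives $\eps\m(T_\eps\G_Q)\ge\mu_\ph(Q)$.

For $u\in\cU$, the metric $|\nabla(u\circ T_\eps^{-1})|$ is admissible for
$T_\eps\G_Q$. Computing its area in natural parameters, we get
$$
\eps\m(T_\eps\G_Q)\le\iint(u_y^2+\eps^2u_x^2)\,dx\,dy
\le\|d_vu\|_2^2+\eps^2\|du\|_2^2.
$$
Let $\eps\to0$, and apply Proposition \ref{prop:key} and \eqref{eq:mu}. This
proves the formula in Theorem \ref{thm:main}. By \eqref{eq:liouville},
$\eps\cL^\ph_\eps(Q)\to\pi\mu_\ph(Q)$ for every box, which implies weak*
convergence. By \eqref{eq:fubini} and Lemma \ref{lem:leaves}, $\mu_\ph\neq0$
exactly when the trajectories of finite length cover positive area.

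Theorem \ref{thm:domain} is the case $\ph=(\Phi')^2$, where $\Phi:\D\to D$ is
a Riemann map.
\end{proof}

\section{Approximation with prescribed moduli}\label{sec:approx}

In this section we show that an arbitrarily small perturbation of $\ph$ can
lower $\mu_\ph$ in a prescribed way.

\begin{proposition}\label{prop:lower}
Let $\mu\neq0$ be a measured lamination with $\Lambda(\mu)<1$. Let $\cA_\mu$
be the set of integrable $\ph\in\cH$ with $\mu_\ph\ge\mu$, and let
$\overline{\cA}_\mu$ be its closure in $\cH$. Then $\cA_\mu\neq\emptyset$, and
for every box $Q$ and every $\delta>0$ the set
$$
\{\ph\in\overline{\cA}_\mu:\mu_\ph(Q)<\mu(Q)+\delta\}
$$
is open and dense in $\overline{\cA}_\mu$. In particular, every
$\ph\in\cA_\mu$ is a limit of $\ph_n\in\cA_\mu$ with $\mu_{\ph_n}\to\mu$.
\end{proposition}

We will see that $\ph\in\cA_\mu$ is determined by its excess width
$\omega=l_\ph(\mu_\ph-\mu)$. The plan is to move $\omega$ onto a set of small
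capacity, where it can carry only a small modulus. We measure the size of a
current $\omega$ by
$$
N(\omega)=\sup\Big\{\int\ell_\rho\,d\omega\ :\ \rho\in C(\cD),\ \rho\ge0,\
\iint_\D\rho^2\le1\Big\}.
$$
This functional is monotone and subadditive. The Cauchy--Schwarz inequality
gives
\begin{equation}\label{eq:N}
N(f\lambda)^2\le\Lambda(\lambda)\int f^2\,d\lambda,
\qquad\text{and hence}\qquad N(\nu_\ph)^2\le\|\ph\|.
\end{equation}

\subsection{Concentration on sets of small capacity}
Fix a box $Q=E\times F$. Denote the endpoints of $g\in Q$ by $a\in E$ and
$b\in F$, and let $d_E,d_F$ be the arc length distances within $E$ and $F$.
For finite measures $\lambda$ on $Q$ put
$$
I(\lambda)=\iint\kappa\,d\lambda\,d\lambda,\qquad
\kappa(g,g')=\log\frac8{d_E(a,a')}+\log\frac8{d_F(b,b')}.
$$
The kernel $\kappa$ has a positive lower bound.

\begin{lemma}\label{lem:energy}
There is $C=C(Q)$ such that $C^{-1}I(\lambda)\le N(\lambda)^2\le CI(\lambda)$.
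In particular, a current with finite $N$ or finite $\Lambda$ is diffuse.
\end{lemma}

\begin{proof}
Averaging over the broken lines $[a,w]\cup[w,b]$ with $w\in\D$ gives
$$
\ell_\rho(g)\le\iint_\D\rho(z)\Big(\frac1{|z-a|}+\frac1{|z-b|}\Big).
$$
Integrate against $\lambda$, and use the Cauchy--Schwarz inequality together
with $\iint_\D|z-a|^{-1}|z-a'|^{-1}\le C\log(4/|a-a'|)$. This gives the upper
bound.

For the lower bound, let $\sigma$ be the distribution of the endpoint $a$
under $\lambda$, and fix a smooth $\chi$ equal to $1$ on $E$ and $0$ on $F$.
For real $u\in C^\infty(\cD)$ we have $|u(a)|\le\ell_{|\nabla(\chi u)|}(g)$,
so $|\int u\,d\sigma|\le CN(\lambda)\|u\|_{W^{1,2}}$. Testing on harmonic
polynomials gives $\sum_n|\hat\sigma(n)|^2/(1+|n|)\le CN(\lambda)^2$. Since
$$
\iint\log\frac1{|a-a'|}\,d\sigma\,d\sigma
=\sum_{n\ge1}\frac{|\hat\sigma(n)|^2}{n},
$$
this bounds the first half of $I(\lambda)$. The second half is symmetric. The
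last claim follows by restricting to boxes and using \eqref{eq:N}.
\end{proof}

The next construction uses the same scaling as the homogenization of
perforated domains in \cite{CM}.

\begin{lemma}\label{lem:concentrate}
Let $\omega$ be a measured lamination with $N(\omega)<\infty$ and
$\omega(Q)>0$, and let $\delta>0$. There are currents $\omega_n\to\omega$
supported in $\supp\omega$, with $\sup_nN(\omega_n)<\infty$, such that
$\omega_n|_Q$ is carried by a compact set $S_n\subset Q$ satisfying
$\mu_\psi(S_n)<\delta$ for all $\psi\in\cH$.
\end{lemma}

\begin{proof}
For compact $S\subset Q$ let
$$
\capa S=\sup_\lambda\frac{\lambda(S)^2}{I(\lambda)}
=\sup_\lambda\big(2\lambda(S)-I(\lambda)\big),
$$
where $\lambda$ runs over the finite measures on $S$ and $0/0=0$. This
capacity is subadditive because $\kappa>0$, and it is uniformly small on sets
of small diameter. For $\lambda=\mu_\psi|_S$, Lemma \ref{lem:energy} and
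\eqref{eq:N} give $I(\lambda)\le C\lambda(S)$. Hence
$\mu_\psi(S)\le C\capa S$. Fix $0<\eta<\delta/C$.

The set $Q\cap\supp\omega$ is linearly ordered in such a way that both
endpoints move monotonically, and $\omega$ has no atoms. Let $m=\omega(Q)$.
Divide this set into $n$ consecutive closed intervals $J_i$ of mass $m/n$.
Divide each $J_i$ into three consecutive closed intervals $J_i^-,J_i^0,J_i^+$
of equal mass. We choose a compact $S_{n,i}\subset J_i^0$ of capacity at most
$\eta/n$, and a measure $\lambda_i$ of mass $m/n$ on it, as follows.

If $\capa J_i^0\le\eta/n$, take $S_{n,i}=J_i^0$ and
$\lambda_i=3\omega|_{J_i^0}$. Otherwise write $J_i^0$ as a finite union of
compact sets of capacity at most $\eta/2n$, and add these one at a time until
the capacity of the union first exceeds $\eta/2n$. Let $S_{n,i}$ be this
union. It carries a measure $\lambda_i$ of mass $m/n$ with
$I(\lambda_i)\le2m^2/(n\eta)$.

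For $i<j$, every value of $\kappa$ on $J_i^0\times J_j^0$ is at most every
value on $J_i^+\times J_j^-$. Therefore
$\iint\kappa\,d\lambda_i\,d\lambda_j\le
9\iint_{J_i\times J_j}\kappa\,d\omega\,d\omega$, and
$$
I\Big(\sum_i\lambda_i\Big)\le9I(\omega|_Q)+2m^2/\eta.
$$
Put $\omega_n=\omega|_{G\setminus Q}+\sum_i\lambda_i$ and
$S_n=\bigcup_iS_{n,i}$. Then $\capa S_n\le\eta$, and $N(\omega_n)$ is bounded
by Lemma \ref{lem:energy}. By monotonicity the diameters of the $J_i$ have
bounded sum. So the integrals of a Lipschitz function against $\omega_n$ and
$\omega$ differ by $O(1/n)$, and $\omega_n\to\omega$.
\end{proof}

\subsection{Convergence of transverse measures}
The following lemma is a form of the convergence of heights
(cf.~\cite{St2,Sa}). We include a proof. Put $\nu_0=0$.

\begin{lemma}\label{lem:heights}
Suppose that $\psi_n\in\cH$, that $\sup_n\|\psi_n\|<\infty$, and that
$\psi_n\to\psi$ locally uniformly. Then $\nu_{\psi_n}(Q)\to\nu_\psi(Q)$ for
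every box $Q$.
\end{lemma}

\begin{proof}
Note that $\rho_{\psi_n}\to\rho_\psi$ weakly in $L^2(\D)$. For $u\in\cU$, let
$d_v^nu$ be the vertical part of $du$ with respect to $\psi_n$, and let
$|\cdot|$ be the Euclidean norm. By \eqref{eq:fubini},
$\nu_{\psi_n}(Q)\le\iint|d_v^nu|\rho_{\psi_n}\le\iint|du|\rho_{\psi_n}$. This
settles the case $\psi=0$. Otherwise $|d_v^nu|\to|d_vu|$ in $L^2$, and
Proposition \ref{prop:key} gives
$$
\limsup_n\nu_{\psi_n}(Q)\le\inf_{u\in\cU}\iint_\D|d_vu|\rho_\psi
\le\iint_\D|\xi_Q|\rho_\psi=\nu_\psi(Q).
$$
So after passing to a subsequence, $\nu_{\psi_n}$ converges weak* to a current
$\nu'\le\nu_\psi$. It is enough to show that $\nu'=\nu_\psi$.

Let $v$ be the Euclidean unit vector in the vertical direction of $\psi$, and
let $s_n=|\mathrm{Re}(v\sqrt{\psi_n})|$. Then $s_n\to0$ almost everywhere and
$s_n$ is bounded in $L^2$. Writing $dx_n$ for the transverse measure of
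$\psi_n$, we get
$$
\int\Big(\int_\g|dx_n|\Big)dx(\g)=\iint_\D s_n\rho_\psi\to0.
$$
Along a further subsequence, $\int_\g|dx_n|\to0$ for almost every leaf $\g$ of
$\psi$.

Let $\beta$ be a compact horizontal arc of $\psi$, of length $|\beta|$, whose
endpoints lie on two such leaves $\g,\g'$. The region between $\g$ and $\g'$
borders two arcs of $\Sone$, which define a box $Q_\beta$. By (T1),
$\nu_\psi(Q_\beta)=|\beta|$. For large $n$ the arc $\beta$ is transverse to
the vertical direction of $\psi_n$, and the leaves of $\psi_n$ through $\beta$
have measure $|\beta|+o(1)$. By (T2), those meeting $\g\cup\g'$ have measure
$o(1)$. The others stay between $\g$ and $\g'$ and cross $\beta$ exactly once,
so they belong to $Q_\beta$. Hence $\nu'(Q_\beta)\ge|\beta|$, and
$\nu'=\nu_\psi$ on $Q_\beta$. Countably many such boxes cover
$\nu_\psi$-almost all of $G$.
\end{proof}

\subsection{Differentials with a given excess width}

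\begin{lemma}\label{lem:source}
Let $\mu,\omega$ be currents such that $\mu+\omega$ is a measured lamination,
$\Lambda(\mu)<1$ and $0<N(\omega)<\infty$. There is a unique integrable
$\ph\in\cH$ with
\begin{equation}\label{eq:source}
\mu_\ph\ge\mu,\qquad\nu_\ph=l_\ph\mu+\omega.
\end{equation}
It satisfies $\|\ph\|^{1/2}\le N(\omega)/(1-\Lambda(\mu))$. If
$\omega_n\to\omega$ satisfy the same hypotheses and
$\sup_nN(\omega_n)<\infty$, then the corresponding solutions converge to $\ph$
in $\cH$.
\end{lemma}

\begin{proof}
We begin with an observation. Let $\psi\in\cH$ be integrable and let $\g_g$ be
one of its leaves. Almost every horizontal trajectory through $\g_g$ is a leaf
of $-\psi$, meets $\g_g$ only once, and avoids its endpoints. Therefore
\begin{equation}\label{eq:cross}
\nu_{-\psi}\{g':g'\text{ crosses }g\}\ge l_\psi(g).
\end{equation}
By (T2) for $-\psi$, every curve $\alpha$ in $\D$ joining the endpoints of $g$
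then satisfies
\begin{equation}\label{eq:height}
\int_\alpha|\mathrm{Im}(\sqrt\psi\,dz)|\ge l_\psi(g).
\end{equation}

\emph{Step 1. Uniqueness.} We combine the length--area method with a
symmetrization familiar from \cite{BO}. Let $\ph,\psi$ be two solutions. Then
$\mu_\ph=\mu+\omega/l_\ph$ and $\mu_\psi=\mu+\omega/l_\psi$ have the same null
sets. By \eqref{eq:R} and \eqref{eq:height},
\begin{equation}\label{eq:unique}
\int l_\psi^2\,d\mu+\int l_\psi\,d\omega=\|\psi\|
\ge\int(R_\ph\rho_\psi)^2d\mu_\ph
\ge\int l_\psi^2\,d\mu+\int\frac{l_\psi^2}{l_\ph}\,d\omega.
\end{equation}
Adding the same inequality with $\ph$ and $\psi$ interchanged gives
$$
\int\frac{(l_\ph-l_\psi)^2(l_\ph+l_\psi)}{l_\ph l_\psi}\,d\omega\le0.
$$
So $l_\ph=l_\psi$ holds $\omega$-almost everywhere, and \eqref{eq:unique} is a
chain of equalities. By \eqref{eq:height}, almost every leaf of $\ph$ is then
vertical for $\psi$. Thus the meromorphic function $\psi/\ph$ is positive
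almost everywhere, hence constant. The constant is $1$ because $\omega\neq0$.

\emph{Step 2. A finite-dimensional problem.} As in \cite{St2}, we approximate
by differentials of polygons. Let $P$ be the set of $2^n$-th roots of unity,
and consider the dyadic boxes $Q$ of generation $n$ with $(\mu+\omega)(Q)>0$.
Take $n$ so large that $\omega(Q)>0$ for one of them. Choose disjoint
geodesics with distinct endpoints, one in the interior of each box, and
reflect them in $\Sone$. This gives disjoint, essential, non-peripheral and
pairwise non-homotopic simple closed curves in
$\widehat{\mathbb{C}}\setminus P$.

We use the existence theorem for differentials with closed trajectories
(\cite[\S21]{St1}, \cite{HM}). For any numbers $b_Q\ge0$ there is a unique
integrable holomorphic differential on $\widehat{\mathbb{C}}\setminus P$ whose
vertical trajectories, up to a null set, form cylinders of widths $b_Q$ in
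these homotopy classes. It depends continuously on $b=(b_Q)$, and its closed
trajectories minimize length in their classes.

By uniqueness, reflection in $\Sone$ preserves each cylinder. It reverses the
core curve, so it preserves each closed trajectory and fixes two points of it.
Thus the restriction $\psi_b$ of the differential to $\D$ decomposes $\D$ into
rectangles of widths $b_Q$ whose leaves join the arcs of $Q$. The length of
these leaves is the $\psi_b$-distance $L_Q(b)$ between the two arcs. This
distance is defined also when $b_Q=0$, and it is continuous in $b$.

Write $\Lambda=\Lambda(\mu)$, $N=N(\omega)$ and $|f|^2=\sum_Q\mu(Q)f_Q^2$. We
claim that
\begin{equation}\label{eq:discrete}
|L(b)|^2\le\Lambda\|\psi_b\|,\qquad
\sum_Q\omega(Q)L_Q(b)\le N\|\psi_b\|^{1/2}.
\end{equation}
Indeed, apply the definitions of $\Lambda$ and $N$ to
$\rho_M=\min(\rho_{\psi_b},M)$. The poles of $\psi_b$ are simple, so a curve
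can be led around them along circular arcs of arbitrarily small
$\psi_b$-length. Hence $\lim_{M\to\infty}\ell_{\rho_M}\ge L_Q(b)$ on $Q$. Since
$\mu$ and $\omega$ are diffuse, \eqref{eq:discrete} follows.

Given numbers $f_Q\ge0$ for the boxes with $\mu(Q)>0$, put
$b_Q=\mu(Q)f_Q+\omega(Q)$. From $\|\psi_b\|=\sum_Qb_QL_Q(b)$ and
\eqref{eq:discrete} we obtain
$$
\|\psi_b\|^{1/2}\le\sqrt\Lambda\,|f|+N,\qquad
|L(b)|\le\Lambda|f|+\sqrt\Lambda\,N.
$$
So the continuous map $f\mapsto L(b)$ preserves the compact convex set
$\{f\ge0:|f|\le\sqrt\Lambda N/(1-\Lambda)\}$. By Brouwer's theorem it has a
fixed point. Denote the corresponding differential by $\psi_n$. It satisfies
$\|\psi_n\|^{1/2}\le N/(1-\Lambda)$.

Let $f_n$ be the function on $G$ equal to $L_Q$ on each of our boxes $Q$ and
to zero elsewhere, and put $\omega_n=\omega$. For every dyadic box $B$ and all
large $n$,
\begin{equation}\label{eq:approximate}
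\mu_{\psi_n}(B)\ge\mu(B),\qquad
\nu_{\psi_n}(B)=\int_Bf_n\,d\mu+\omega_n(B).
\end{equation}

\emph{Step 3. Existence.} Pass to a subsequence with $\psi_n\to\psi$ locally
uniformly. The limit satisfies the required norm bound. It is non-zero by
\eqref{eq:approximate} and Lemma \ref{lem:heights}, and $\mu_\psi\ge\mu$ by
Corollary \ref{cor:usc}. In particular, $\mu$-almost every $g$ corresponds to
a leaf of $\psi$. By Lemma \ref{lem:heights} it remains to prove
\begin{equation}\label{eq:lengths}
\int_Bf_n\,d\mu\to\int_Bl_\psi\,d\mu.
\end{equation}

Since $L_Q$ is a distance, $f_n\le R_\psi\rho_{\psi_n}$ holds $\mu$-almost
everywhere. By \eqref{eq:R}, the right side converges weakly in
$L^2(\mu_\psi)$ to $R_\psi\rho_\psi=l_\psi$. As $\mu\le\mu_\psi$, this gives
the upper bound in \eqref{eq:lengths}.

For $\mu$-almost every $g$ and all large $n$, the number $f_n(g)$ is the
length of a leaf of $\psi_n$ whose endpoints tend to those of $g$. Let $B'$ be
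a box all of whose geodesics cross $g$. For large $n$ that leaf meets every
leaf of $-\psi_n$ in $B'$. By (T2) and Lemma \ref{lem:heights},
$$
f_n(g)\ge\nu_{-\psi_n}(B')\to\nu_{-\psi}(B').
$$
Enlarging $B'$ and using \eqref{eq:cross}, we get
$\liminf f_n(g)\ge l_\psi(g)$. Fatou's lemma completes the proof of
\eqref{eq:lengths}.

\emph{Step 4. Continuity.} Now let $\psi_n$ be the solutions for the given
currents $\omega_n\to\omega$, and let $f_n=l_{\psi_n}$. Their norms are
bounded, \eqref{eq:approximate} holds, and $\omega_n(B)\to\omega(B)$ because
$\omega$ is diffuse. Step 3 applies again, with the inequality
$f_n\le R_\psi\rho_{\psi_n}$ now supplied by \eqref{eq:height}. So every
subsequential limit solves \eqref{eq:source}, and it equals $\ph$ by Step 1.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Lemma \ref{lem:source} with $\omega=\mu|_B$, where $B$ is a box of positive
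mass, shows that $\cA_\mu\ne\emptyset$. Openness follows from Corollary
\ref{cor:usc}.

To prove density, let $\ph\in\cA_\mu$ satisfy $\mu_\ph(Q)>\mu(Q)$. Then $\ph$
solves \eqref{eq:source} with $\omega=l_\ph(\mu_\ph-\mu)$, and
$N(\omega)\le N(\nu_\ph)<\infty$. Take $\omega_n$ and $S_n$ from Lemma
\ref{lem:concentrate}. The currents $\mu+\omega_n$ are supported in
$\supp\mu_\ph$, so Lemma \ref{lem:source} gives solutions
$\ph_n\in\cA_\mu$ with $\ph_n\to\ph$. On $Q$ the measure
$\mu_{\ph_n}-\mu=\omega_n/l_{\ph_n}$ is carried by $S_n$. Hence
$$
\mu_{\ph_n}(Q)\le\mu(Q)+\mu_{\ph_n}(S_n)<\mu(Q)+\delta.
$$

For the last assertion, note that a finite intersection of these open dense
sets contains points of $\cA_\mu$ arbitrarily close to any given one. Apply
this to the first $n$ dyadic boxes with $\delta=1/n$.
\end{proof}

\section{The points reached at the maximal rate}

\begin{proof}[Proof of Theorem \ref{thm:range}]
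The inequality $\Lambda(\mu_\ph)\le1$ was obtained in \S\ref{sec:vertical}.

(a)$\Rightarrow$(b). After scaling, assume that $\Lambda(\lambda)<1$. The
space $\overline{\cA}_\lambda$ is non-empty and completely metrizable. By
Corollary \ref{cor:usc}, $\mu_\ph\ge\lambda$ throughout this space. The sets
of Proposition \ref{prop:lower}, for dyadic $Q$ and rational $\delta$, are
open and dense in it. So are the sets $\cE_k\cap\overline{\cA}_\lambda$, by
Lemma \ref{lem:geodesic}. By Baire's theorem some $\ph$ belongs to all of
them. Then $\mu_\ph=\lambda$ and the path of $\ph$ is a geodesic.

(b)$\Rightarrow$(c). By Theorem \ref{thm:main},
$\eps\cL^\ph_\eps\to\pi\mu_\ph\neq0$. Hence $\eps K(h^\ph_\eps)\le1$ is bounded
away from zero, and we take a sequence $\eps\to0$ along which it converges.

(c)$\Rightarrow$(a). Put $K_n=K(h_n)$ and scale $\lambda$ so that
$h_n^*\cL/K_n\to\pi\lambda$. Let $P\subset\Sone$ be a finite set such that the
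geodesics ending on $P$ have $\lambda$-measure zero. Consider the boxes $Q$ of
positive mass whose arcs join consecutive points of $P$. By
\eqref{eq:liouville}, $M_Q=\m(\G_{h_n(Q)})$ equals $K_n(\lambda(Q)+o(1))$.

Doubling $\D$ across the arcs of $h_n(Q)$ gives an annulus in
$\widehat{\mathbb{C}}\setminus h_n(P)$ of modulus (height over circumference)
$M_Q/2$. The corresponding closed hyperbolic geodesic has length
$s\le2\pi/M_Q$. These geodesics are simple and pairwise disjoint. By the
collar lemma \cite[Chapter 4]{Bu} they have disjoint collars, of moduli
$$
\frac2s\arctan\frac1{\sinh(s/2)}\ge\frac\pi s-1\ge\frac{M_Q}2-1.
$$
The collars are symmetric in $\Sone$. Their halves in $\D$ are disjoint
quadrilaterals, in which the curves joining the arcs of $h_n(Q)$ have modulus
at least $M_Q-2$.

Pull these curves back by a $K_n$-quasiconformal extension of $h_n$. We obtain
subfamilies of the $\G_Q$ that lie in disjoint domains and have moduli at
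least $\lambda(Q)-o(1)$. Consequently
$$
\sum_Q\lambda(Q)\min_Q\ell_\rho^2\le\iint_\D\rho^2
$$
for every continuous $\rho\ge0$ on $\cD$. The function $\ell_\rho$ is
continuous, so refining $P$ gives $\Lambda(\lambda)\le1$.
\end{proof}

\section{The rays with prescribed limit sets}\label{sec:sets}

To prove Theorem \ref{thm:onto} we alternate two perturbations. The first
creates leaves of very small modulus in a new position. The second,
Proposition \ref{prop:lower}, gradually lowers the old moduli until the new
leaves have the desired relative weight.

\subsection{Creating new leaves}
Let $\cF$ be a finite set of disjoint geodesics, and let $g$ be a geodesic
disjoint from them. We call $g$ \emph{simple over $\cF$} if one of the two
half-planes bounded by $g$ either contains no member of $\cF$, or contains a
member that separates $g$ from all other members in that half-plane.

A \emph{system} is a finite set $\cB$ of boxes whose arcs are pairwise
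disjoint, such that geodesics from different boxes do not cross. A box
$Q\notin\cB$ is \emph{simple over $\cB$} if $\cB\cup\{Q\}$ is a system and the
above condition holds for representatives of the boxes.

\begin{lemma}\label{lem:new}
Let $Q$ be simple over a possibly empty system $\cB$. Let $\ph\in\cH$ satisfy
$\mu_\ph(B)>c_B\ge0$ for $B\in\cB$. Then every neighborhood of $\ph$ contains
a polynomial $\psi$ with $\mu_\psi(Q)>0$ and $\mu_\psi(B)>c_B$ for $B\in\cB$.
\end{lemma}

\begin{proof}
Let $\ph_r(z)=r^2\ph(rz)$. Mark a point on each leaf of $\ph$, using the
transversal of \S\ref{sec:vertical}. The component of the leaf in $\{|z|<r\}$
through the marked point is shorter than the leaf, and its endpoints tend to
those of the leaf as $r\to1$. By Fatou's lemma,
$\liminf_{r\to1}\mu_{\ph_r}(B)\ge\mu_\ph(B)$. So we may assume that $\ph$ is
holomorphic near $\cD$.

The function $z^2\ph$ is not real on all of $\Sone$. By analyticity, the
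vertical direction is therefore transverse to $\Sone$ outside a finite set.
For each $B\in\cB$ we retain a compact family of leaves of modulus greater
than $c_B$, parametrized by finitely many closed intervals, which end
transversally in the interiors of the arcs of $B$. The inequalities
$\mu_\psi(B)>c_B$ then hold for every polynomial $\psi$ that is close enough
to $\ph$ on a fixed neighborhood of the closures of the retained leaves.

There are two cases. In the first, one of the two arcs of $\Sone$
complementary to the arcs of $Q$ meets no arc of $\cB$. In the second, there
is $B_1\in\cB$ with no arcs of $\cB$ between $B_1$ and $Q$. In the second case
we leave out a small portion of the leaves in $B_1$ nearest to $Q$, and choose
among them a leaf $\g$ that ends transversally and separates the retained
leaves of $B_1$ from $Q$. We include its endpoints in $\g$, and shrink the
arcs of $B_1$ so that they miss $\g$ but still contain the retained endpoints
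in their interiors.

For $r<1$ close to $1$ let
$$
W=\{|z|\le r\}\cup\{\tau\zeta:0\le\tau\le1/r,\ \zeta\text{ lies on an arc of
}\cB\}.
$$
The closures of the retained leaves lie in the interior of $W$. In the second
case, $\g\setminus W$ consists of two short tails. In the first case, let $\g$
be any compact vertical arc in $\D\setminus W$. In both cases $X=W\cup\g$ has
connected complement, and there is an injective map $\Theta:X\to\mathbb{C}$
with the following properties:
\begin{itemize}
\item it is the identity on a neighborhood of $W$ in $X$, and a smooth
embedding on $\g$;
\item the arc $\Theta(\g)$ contains a cross-cut of $\D$ joining interior
points of the two arcs of $Q$, and it crosses $\Sone$ transversally at these
points.
\end{itemize}
Indeed, the two tails, or the whole arc in the first case, can be led to the
arcs of $Q$ inside $\{r<|z|<1/r\}\setminus W$.

The derivative $d\Theta/dz$ is continuous on $X$, has no zeros, and equals $1$
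on $W$. By Mergelyan's theorem it is a uniform limit of polynomials.
Integrating them on each component of $X$, we get maps $\Phi_j$ holomorphic
near $X$ with $\Phi_j\to\Theta$ and $\Phi_j'\to d\Theta/dz$ uniformly on $X$.
The inner distance of each component of $X$ is comparable to the Euclidean
distance, so the Lipschitz constant of $\Phi_j-\Theta$ on $X$ tends to zero.
Since $\Theta$ is bi-Lipschitz, $\Phi_j$ is univalent near $X$ for large $j$.

The differential $(\Phi_j)_*\ph$ is holomorphic near $\Phi_j(X)$, and it tends
to $\ph$ locally uniformly in the interior of $W$. It has the vertical arc
$\Phi_j(\g)$, which is $C^1$-close to $\Theta(\g)$. Fix a large $j$. The set
$\Phi_j(X)$ has connected complement, so by Runge's theorem $(\Phi_j)_*\ph$ is
a uniform limit of polynomials on a neighborhood of it. A close enough
polynomial $\psi$ satisfies $\mu_\psi(B)>c_B$ and has an open set of leaves in
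$Q$, near $\Phi_j(\g)$. It lies in the given neighborhood of $\ph$ if $r$ was
chosen close enough to $1$.
\end{proof}

\subsection{Chains of systems}
Let $\cC$ be as in Theorem \ref{thm:onto}. We say that a sequence of currents
$\sigma_n$ \emph{traces} $\cC$ if $\dist(\sigma_n,\sigma_{n+1})\to0$,
$\dist(\sigma_n,\cC)\to0$, and every point of $\cC$ is a subsequential limit.
Given a system $\cB$ with positive weights $w(B)$, a \emph{realization} is a
current carried by the boxes of $\cB$ that gives mass $w(B)$ to each $B$.

\begin{lemma}\label{lem:chain}
There are weighted systems $(\cB_n,w_n)$, with $\cB_1$ a single box, such that
every sequence of realizations traces $\cC$, and
$\cB_{n+1}\setminus\cB_n$ is either empty or a single box that is simple over
$\cB_n$.
\end{lemma}

\begin{proof}
Enlarge the common lamination, if necessary, so that it is infinite, and let
$\cF$ be a countable dense subset of it. We first enumerate $\cF$ as
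$g_1,g_2,\dots$ so that each $g_k$ is simple over its predecessors.

Call a non-empty finite subset of $\cF$ \emph{saturated} if all other members
of $\cF$ are simple over it. For a finite subset, consider the sum of
$\max(q-3,0)$ over its complementary regions, where $q$ is the number of
geodesics bounding the region. A non-simple geodesic cuts a region into two
regions with $q_1,q_2\ge3$ and $q_1+q_2=q+2$, so adding it lowers this sum by
one. Hence $\cF$ is an increasing union of saturated sets $\cF_j$, where
$\cF_1$ is a single geodesic.

To pass from $\cF_j$ to $\cF_{j+1}$, first add, in any order, the geodesics
$g$ that have members of $\cF_j$ in both half-planes. For such a $g$, some
$g'\in\cF_j$ bounds together with $g$ a region free of members of $\cF_j$. Any
geodesic already added in this region separates $g$ from $g'$, so $g$ is
simple when its turn comes. Each remaining geodesic bounds a half-plane free
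of members of $\cF_j$. Add these so that larger half-planes come before those
they contain. Then each half-plane is empty when its geodesic is added. This
gives the enumeration.

Since $\cC$ is compact and connected, concatenating finer and finer finite
chains in $\cC$ gives a sequence that traces it. Approximate its terms by
finitely supported measures on $\cF$, repeat terms, and add very small
weights. We obtain a sequence $\lambda_k$ that traces $\cC$ and has
$\supp\lambda_k=\{g_1,\dots,g_k\}$.

Next we separate the endpoints. In the Klein model, intersect the chord $g_j$
with the disk $|z|\le s$ and rescale by $1/s$. For $s<1$ close to $1$, the
resulting geodesics $g_1^s,\dots,g_k^s$ have disjoint closures and the same
separation pattern as $g_1,\dots,g_k$. Let $\lambda_k^s$ put the weights of
$\lambda_k$ on them. Choose $s_k\uparrow1$ so that $\lambda_k^s$ is defined
and $\dist(\lambda_k^s,\lambda_k)<1/k$ for $s_k\le s<1$.

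We pass from $\lambda_k^{s_k}$ to $\lambda_k^{s_{k+1}}$ by finitely many very
small displacements of one geodesic at a time, staying within $2/k$ of
$\lambda_k$. A displacement $g\to g'$ is carried out in two steps
$g\to g''\to g'$, where $g''$ is a nearby geodesic whose closure is disjoint
from those of $g$ and $g'$. Each step adds a simple geodesic and deletes an
old one. Then we pass to $\lambda_{k+1}^{s_{k+1}}$, which adds one simple
geodesic and changes the weights. The resulting sequence traces $\cC$.

We may displace every geodesic at each stage, allowing $g'=g$. Then each
geodesic survives for only finitely many steps after it is added, and we
replace it during these steps by a sufficiently small box around it.
\end{proof}

\subsection{Construction of the rays}

\begin{proof}[Proof of Theorem \ref{thm:onto}]
Fix a complete metric on $\cH$ and an arbitrary closed ball $\cN_0$, and put
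$\eps_0=1$. We construct integrable differentials $\ph_k$, positive numbers
$t_k,\eps_k$, and nested closed balls $\cN_k$.

Suppose that $t_k$ and $\ph_k\in\operatorname{int}\cN_{k-1}$ have been chosen.
By Theorem \ref{thm:main} and Lemma \ref{lem:geodesic} we can choose
$\eps_k<\min(\eps_{k-1}/2,\,t_k/k)$, and then a closed ball
$\cN_k\subset\cN_{k-1}\cap\cE_k$ about $\ph_k$ of radius less than $1/k$, such
that
\begin{equation}\label{eq:freeze}
\dist\Big(\frac{\eps_k}{\pi t_k}\cL^\ph_{\eps_k},\
\frac{\mu_{\ph_k}}{t_k}\Big)<\frac1k\qquad\text{for all }\ph\in\cN_k.
\end{equation}

The pairs $(\ph_k,t_k)$ are chosen in finite blocks, one for each step in
Lemma \ref{lem:chain}. The $n$-th block starts from the last pair $(\psi,t)$
already chosen, which satisfies
\begin{equation}\label{eq:state}
\mu_\psi(B)\ge t\,w_n(B)\qquad\text{for }B\in\cB_n.
\end{equation}
For $n=1$ such a pair $(\ph_1,t_1)$ is provided by Lemma \ref{lem:new} with
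the empty system.

Put $\tau_0=\frac n{n+1}t$. By Lemma \ref{lem:new} there is an integrable
$\psi'$ in the interior of the current ball with
$\mu_{\psi'}(B)>\tau_0w_n(B)$ for $B\in\cB_n$ and $\mu_{\psi'}(B)>0$ for
$B\in\cB_{n+1}$. If there is no new box, take $\psi'=\psi$. Let $\sigma$ and
$\sigma'$ be the realizations of $(\cB_n,w_n)$ and $(\cB_{n+1},w_{n+1})$ that
are proportional to $\mu_{\psi'}$ on each box. Choose $0<t'<t/n$ so small that
$$
\tau_0\sigma+t'\sigma'\le\theta\mu_{\psi'}\qquad\text{for some }\theta<1.
$$
Choose $\tau_0>\tau_1>\dots>\tau_p=0$ with gaps at most $t'/n$. The measured
laminations $\mu^{(i)}=\tau_i\sigma+t'\sigma'$ decrease with $i$, and
$\Lambda(\mu^{(i)})\le\theta$. Starting from $\psi'$, apply Proposition
\ref{prop:lower} for $i=0,\dots,p$ in turn. Each application gives the next
pair, with $\ph_k\in\operatorname{int}\cN_{k-1}$ and
$$
t_k=\tau_i+t',\qquad\mu_{\ph_k}\ge\mu^{(i)},\qquad
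\dist\big(\mu_{\ph_k}/t_k,\ \mu^{(i)}/t_k\big)<1/k.
$$
The last pair of the block satisfies \eqref{eq:state} for $n+1$, so the
construction continues.

By these choices $t_{k+1}/t_k\to1$. Each $\mu^{(i)}/t_k$ is a convex
combination of $\sigma$ and $\sigma'$, so the sequence $\mu_{\ph_k}/t_k$
traces $\cC$. Let $\ph$ be the common point of the balls $\cN_k$. Its path is
a geodesic by Lemma \ref{lem:geodesic}. Put
$$
\alpha(\eps)=\frac\eps{\pi t_k}\cL^\ph_\eps
\qquad\text{for }\eps_{k+1}<\eps\le\eps_k.
$$
By \eqref{eq:freeze}, the sequence $\alpha(\eps_k)$ traces $\cC$. For
$\eps_{k+1}<\eps\le\eps_k$ and any box $Q$, inequality \eqref{eq:monotone}
gives
$$
\frac{t_{k+1}}{t_k}\alpha(\eps_{k+1})(Q)-\frac{C_0}k
\le\alpha(\eps)(Q)\le\alpha(\eps_k)(Q)+\frac{C_0}k.
$$
Any sequence $\eps\to0$ has a subsequence along which the corresponding
$\alpha(\eps_k)$ and $\alpha(\eps_{k+1})$ converge to the same
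$\lambda\in\cC$. The last inequalities show that $\alpha(\eps)\to\lambda$
along it. Since $0\notin\cC$, the limit set of the ray is exactly
$\{[\lambda]:\lambda\in\cC\}$. If $\cC=\{\lambda\}$, the ray converges to
$[\lambda]$. Density follows because $\cN_0$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sets}]
Let $g_0,g_1,\dots$ be a locally finite family of disjoint geodesics. The
bounded measured laminations $\delta_{g_0}+\sum_{j\ge1}w_j\delta_{g_j}$ with
$0\le w_j\le2^{-j}$ form a Hilbert cube, on which projectivization is an
embedding. Every metrizable continuum embeds in this cube, and Theorem
\ref{thm:onto} gives the first claim.

Let $V$ be a member of a countable base of the weak* topology that contains a
non-zero measured lamination, and let $j\ge1$. Consider the set of
$\ph\in\cH$ such that $c\,\cL^\ph_\eps\in V$ for some $c>0$ and some
$\eps<1/j$. It is open by Lemma \ref{lem:geodesic} and dense by Theorem
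\ref{thm:onto}. The open sets $\cE_k$ are also dense, since they contain the
non-zero polynomials. The intersection of all these sets is the required
residual set.
\end{proof}

\end{document}
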